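\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\titre}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\tr}{tr}

\title[Covered maps on all surfaces]{A bijection for covered maps on all surfaces, and twisted analogues of Harer--Zagier's and Jackson's formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A covered map is a map with a marked unicellular spanning submap. On an orientable surface, Bernardi and Chapuy matched covered maps with pairs formed by a plane tree and a bipartite unicellular map. We extend their bijection to every closed surface. Each covered map receives integer labels, and those whose labels are all non-negative are in bijection with pairs formed by a plane tree and a bipartite unicellular map on the same surface. The condition on labels is automatic exactly when the surface is orientable. Some condition is needed: on every non-orientable surface, the number of covered maps with $n$ edges fails infinitely often to be a multiple of the $n$th Catalan number.

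We also count all covered maps by vertices, faces and twisted edges. This yields two further product formulas, which relate non-orientable versions of the formulas of Harer--Zagier and Jackson.
\end{abstract}

\maketitle

\section{Introduction.}

The maps in this paper are rooted and are drawn on closed surfaces, orientable or not. A \emph{covered map} is a pair $(M,S)$, where $S$ is a set of edges of the map $M$ forming a spanning submap with one face. A \emph{mobile} is a map with one face whose vertices are properly coloured white and black. Bernardi and Chapuy~\cite{BC} proved that, on an orientable surface $\Sigma$, covered maps with $n$ edges, $v$ vertices and $f$ faces are in bijection with pairs formed by a plane tree with $n$ edges and a mobile on $\Sigma$ with $n+1$ edges, $v$ white vertices and $f$ black vertices. Writing $C_\Sigma^{v,f}$ and $B_\Sigma^{v,f}$ for the numbers of covered maps and of mobiles, this gives
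\begin{equation}\label{eq:BC}
C_\Sigma^{v,f}(n)=\Cat(n)\,B_\Sigma^{v,f}(n+1),\qquad \Cat(n)=\frac1{n+1}\binom{2n}{n}.
\end{equation}
The planar case is the bijection of~\cite{Be07} for Mullin's tree-rooted maps~\cite{Mu}.

Our main result (Theorem~\ref{thm:main}) extends this bijection to all surfaces. We encode every covered map by a mobile on the same surface and a binary word, and we describe the pairs which occur. We also define labels along the tour of the submap, and call a covered map \emph{positive} if none of its labels is negative. \emph{On every surface, the positive covered maps are in bijection with the pairs formed by an arbitrary mobile and an arbitrary Dyck word of the right sizes.} On an orientable surface every covered map is positive. In contrast, each non-orientable mobile also encodes a covered map which is not positive. Thus \eqref{eq:BC} is the equality case of an inequality valid on all surfaces:
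\begin{equation}\label{eq:ineq}
C_\Sigma^{v,f}(n)\ \geq\ \Cat(n)\,B_\Sigma^{v,f}(n+1).
\end{equation}

One would like a bijection between \emph{all} covered maps on $\Sigma$ and pairs formed by a plane tree with $n$ edges and some other object. We show that this is impossible on each non-orientable surface, whatever the other object is (Theorem~\ref{thm:nogo}).

All covered maps can nevertheless be counted. Let $C_{s,t}(n)$ be the generating polynomial, by vertices and faces, of covered maps with $n$ edges whose submap has $s$ twisted edges and whose dual submap has $t$ twisted edges. Let $B_s(n)$ be the generating polynomial of mobiles with $n$ edges, $2s$ of them twisted. In this notation \eqref{eq:BC} reads $C_{0,0}(n)=\Cat(n)B_0(n+1)$. It was used in~\cite{BC} to connect the formulas of Harer--Zagier~\cite{HZ} and Jackson~\cite{Ja}. We give a closed form for every $C_{s,t}(n)$ and prove (Theorem~\ref{thm:products}) that
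\begin{align}
C_{s,s}(n)&=\binom{2n}{n}B_s(n)\qquad\text{for all } s\geq1,\label{eq:balanced}\\
\sum_{s\geq0}B_s(n+1)&=\sum_{s=0}^n\frac{(n+s)!\,(n+1-s)!}{(2n)!}\,C_{s,0}(n).\label{eq:onesided}
\end{align}
Unlike the main theorem, these two identities are proved by computation. We do not know bijective proofs of them.

We now turn to related work. The bijection of~\cite{BC} has been developed for planar hypermaps~\cite{BF} and applied to toroidal maps~\cite{FL}. Bijections based on graph distances were extended to non-orientable surfaces by Chapuy and Do{\l}\k{e}ga~\cite{CD} and by Bettinelli~\cite{Bet}. They concern maps without a marked submap, and we know of no earlier non-orientable version of~\cite{BC}.

Our mobile is built from the last-exit tree of the BEST theorem~\cite{AB}. The underlying view of unicellular submaps as Eulerian tours of the medial graph goes back to Bouchet (see~\cite{To}). Our rule for erasing letters is a form of the relation $DE=D+E$ for the exclusion process, interpreted on pairs of lattice paths as in~\cite{SZ,DS}. The point here is that this rule remains injective when the orientation is reversed.

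Unicellular maps on general surfaces were counted by vertices in~\cite{GJ,Be12}. Their refinement by twisted edges gives the moments of the orthogonal--unitary crossover ensembles, whose densities are known~\cite{PM,FNH}. Those densities suggested Theorem~\ref{thm:twisted}, which could presumably be extracted from them. We give a direct proof using hook characters, in the tradition of~\cite{Ja,Za}.

Section~\ref{sec:def} fixes the definitions, and Section~\ref{sec:shuffle} gives the encoding by shuffles. The bijection is stated in Section~\ref{sec:bij}, and the enumerative results in Section~\ref{sec:enum}. Section~\ref{sec:proofs} constructs the inverse bijection and proves the main theorem. Section~\ref{sec:twisted} counts unicellular maps by twisted edges.

\section{Definitions.}\label{sec:def}

\titre{Maps and quadrangles.}
Surfaces are compact, connected and without boundary. A \emph{map} is a cellular embedding of a graph in a surface, up to homeomorphism. We identify the colour white with $0$ and the colour black with $1$.

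Let $M$ have $n\geq1$ edges. Colour its vertices white, put a black vertex in each face, and join that vertex to each corner of the face. The new edges form a bipartite quadrangulation $Q$ of the same surface. Each of its $n$ \emph{quadrangles} contains one edge of $M$, as the diagonal between its white corners. This is the classical bijection between maps and bicoloured quadrangulations. The \emph{root} of $M$ is one of the $4n$ sides of the quadrangles; this is the same as marking a flag of $M$.

\titre{Unicellular maps and mobiles.}
A rooted \emph{unicellular map} with $n$ edges is a gluing in pairs of the sides of a polygon with sides numbered $0,\dots,2n-1$. An edge is \emph{twisted} if the boundary of the polygon runs along it twice in the same direction. The surface is orientable if and only if no edge is twisted. We allow the map with one vertex and no edge.

For a \emph{mobile}, the corner following side $k$ has colour $k\bmod 2$, and the gluing must respect colours. So a mobile is just a perfect matching of the sides; matched sides are called \emph{partners}. An edge of a mobile is twisted exactly when its two sides have the same parity. In particular the number of twisted edges is even.

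\titre{Covered maps and tours.}
Let $S$ be a set of edges of $M$. In each quadrangle draw two disjoint arcs between midpoints of consecutive sides. They cut off the two black corners if the edge of $M$ in this quadrangle is in $S$, and the two white corners otherwise. Together the arcs form the boundary of a thin neighbourhood of the spanning submap with edge set $S$. Hence $(M,S)$ is a covered map if and only if they form a single closed curve, the \emph{tour}.

We start the tour by entering a quadrangle through the root, and number its arcs $1,\dots,2n$. We call them \emph{visits}. Each quadrangle has a first and a second visit, each visit has an \emph{entry side} and an \emph{exit side}, and each edge of $Q$ is crossed once. An edge of $M$ is \emph{twisted} in $(M,S)$ if the two entry sides of its quadrangle are adjacent rather than opposite. Equivalently, its two visits run in parallel directions.

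\titre{Dyck words.}
A \emph{Dyck word} of size $n$ has $n$ letters $1$ and $n$ letters $0$, and no prefix with more $0$'s than $1$'s. Dyck words of size $n$ are the contour words of plane trees with $n$ edges.

\section{Covered maps as shuffles of unicellular maps.}\label{sec:shuffle}

The encoding by shuffles, due to Mullin in the plane and to~\cite{BC} on orientable surfaces, does not need orientability. We introduce three generating polynomials, each summed over all surfaces:
\begin{itemize}
\item $A_s(n;X)$ counts unicellular maps with $n$ edges, $s$ of them twisted, with weight $X$ per vertex;
\item $B_s(n)$ counts mobiles with $n$ edges, $2s$ of them twisted, with weight $X$ per white vertex and $Y$ per black vertex;
\item $C_{s,t}(n)$ counts covered maps with $n$ edges, having $s$ twisted edges in $S$ and $t$ twisted edges outside $S$, with weight $X$ per vertex and $Y$ per face.
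\end{itemize}

\begin{prop}\label{prop:shuffle}
A covered map with $n$ edges and $|S|=k$ is equivalent to a unicellular map with $k$ edges, a unicellular map with $n-k$ edges, and a subset of size $2k$ of $\{1,\dots,2n\}$. Its surface is orientable if and only if it has no twisted edge. Moreover,
\begin{equation}\label{eq:shuffle}
C_{s,t}(n)=\sum_{k=0}^n\binom{2n}{2k}A_s(k;X)\,A_t(n-k;Y).
\end{equation}
\end{prop}

\begin{proof}
Record which visits share a quadrangle and, for each such pair, whether the edge is in $S$ and whether it is twisted. Any data of this form describe $n$ quadrangles with two directed arcs each. Gluing the exit side of each visit to the entry side of the next one, respecting colours, gives the unique covered map with these data.

The visits to edges of $S$ are the successive sides of the face of the submap. The other visits are the successive sides of the face of the \emph{dual submap}, formed by the duals of the edges outside $S$. The vertices of these two unicellular maps are the vertices and the faces of $M$, respectively, and the two meanings of ``twisted'' agree. Finally, the surface is obtained by gluing neighbourhoods of the two submaps along one circle. It is therefore orientable exactly when both submaps are.
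\end{proof}

\section{The bijection.}\label{sec:bij}

Fix a covered map $(M,S)$ with $n$ edges on a surface $\Sigma$.

\titre{Step 1: Labelling.}
Define the \emph{colour} $c(i)$ of visit $i$ as follows. For a first visit, it is the colour of the corner which the visit cuts off. For a second visit, it is the other colour. If the quadrangle of visit $i$ has its second visit at time $j\geq i$, set $\beta(i)=j+1$.

Add a fictitious visit $2n+1$, with $c(2n+1)=0$, \emph{sign} $\eps(2n+1)=+1$ and \emph{label} $\ell(2n+1)=0$. For $i=2n,\dots,1$, put
\begin{align}
\eps(i)&=\begin{cases}-\eps(\beta(i))&\text{if $i$ is the first visit to a twisted edge,}\\ \phantom{-}\eps(\beta(i))&\text{otherwise,}\end{cases}\label{eq:sign}\\
\ell(i)&=\begin{cases}\ell(\beta(i))+\eps(i)&\text{if } c(i)\neq c(\beta(i)),\\ \ell(\beta(i))&\text{otherwise.}\end{cases}\label{eq:label}
\end{align}
Thus $\ell(i)$ is a signed count of the changes of colour along the path $i,\beta(i),\beta^2(i),\dots$

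\begin{definition}
The covered map is \emph{positive} if $\ell(i)\geq0$ for all $i$.
\end{definition}

\titre{Step 2: Unfolding.}
Cut $\Sigma$ along all the edges of $Q$, except the $n-1$ edges crossed by the tour on leaving a second visit $j<2n$. Each quadrangle but the last one visited remains attached, through its last exit, to a quadrangle whose second visit is later. These attachments form a tree. So we obtain a polygon $\Pi$ with $2n+2$ sides, dissected into $n$ quadrangles with no interior vertex.

Number the sides of $\Pi$ cyclically from $0$ to $2n+1$, so that side $0$ is the exit side of visit $2n$ and the corner following it is white. The cut edges form a mobile $B$ on $\Sigma$, with $n+1$ edges and the same vertices as $Q$.

A side $k\neq0$ of $\Pi$ is either the entry side of a visit $i$, in which case we set $\tau(k)=i$, or the exit side of a first visit $i$, in which case we set $\tau(k)=\beta(i)$. Define
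$$\Psi(M,S)=(B,u),\qquad\text{where } u=u_1\cdots u_{2n+1}\text{ and } u_k=c(\tau(k)).$$

\begin{thm}\label{thm:main}
Let $\Sigma$ be any surface. The mapping $\Psi$ is injective on the covered maps on $\Sigma$ with $n$ edges, $v$ vertices and $f$ faces. The mobile $B$ lies on $\Sigma$ and has $n+1$ edges, $v$ white vertices and $f$ black vertices. Moreover:
\begin{enumerate}
\item[(a)] $\Psi$ restricts to a bijection between the positive covered maps and all the pairs $(B,D0)$, where $B$ is such a mobile and $D$ is a Dyck word of size $n$.
\item[(b)] If $\Sigma$ is orientable, every covered map on $\Sigma$ is positive.
\item[(c)] If $\Sigma$ is not orientable, every such mobile is also the mobile of a covered map which is not positive.
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{sec:proofs}, where Proposition~\ref{prop:inverse} also describes the whole image of $\Psi$.

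\titre{Example.}
Let $M$ be the non-contractible loop on the projective plane. For $S=\emptyset$, the labels of visits $1,2$ are $0,1$, and $u=100$. When $S$ contains the loop, the labels are $-1,0$, and $u=010$. Both covered maps give the only non-orientable mobile with two edges, and only the first is positive.

\titre{Remark on the orientable case.}
On an orientable surface, the visits of colour $0$ are the ingoing half-edges of the orientation used in~\cite{BC}, and $\beta$ is the backward function of that paper. Our $B$ is their mobile, the white diagonals of the dissection of $\Pi$ form their plane tree, and $D$ is a recoding of that tree. We shall not use these identifications.

\section{Enumerative results.}\label{sec:enum}

Theorem~\ref{thm:main} proves \eqref{eq:ineq}, and shows that the inequality is strict whenever $\Sigma$ is non-orientable and the right-hand side is non-zero. For $n=2$ the numbers are:
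\begin{center}
\begin{tabular}{l|cccc}
&sphere&projective plane&torus&Klein bottle\\\hline
covered maps&10&22&2&14\\
positive covered maps&10&12&2&6\\
mobiles with 3 edges&5&6&1&3
\end{tabular}
\end{center}

We now count all covered maps. For $s\geq1$, put $[X]_s=X(X+2)\cdots(X+2s-2)$ and $\bar s=2s$. For $s=0$, put $[X]_0=X$ and $\bar s=1$. Let
$$T(a,b,r)=(r+a)!\,(r+b)!\sum_{i,j\geq0}\frac{\binom{X-1}{i}\binom{Y-1}{j}}{(a+i)!\,(b+j)!\,(r-i-j)!}.$$
Throughout, terms with the factorial of a negative integer in the denominator are omitted, and $T(a,b,r)=0$ for $r<0$.

\begin{thm}\label{thm:twisted}
For all $s\geq1$,
\begin{align}
A_s(n;X)&=(2n)!\,[X]_s\sum_{i\geq0}\frac{\binom{X-1}{i}}{2^{n-s-i}\,(\bar s+i)!\,(n-s-i)!},\label{eq:A}\\
B_s(n)&=[X]_s[Y]_s\,T(2s,2s,n-2s).\label{eq:B}
\end{align}
\end{thm}

This is proved in Section~\ref{sec:twisted}. For $s=0$, Equation~\eqref{eq:A} is the Harer--Zagier formula~\cite{HZ}, while Jackson's formula~\cite{Ja} reads $B_0(n+1)=XY\,T(1,1,n)/(n+1)$.

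\begin{thm}\label{thm:products}
For all $s,t\geq0$ with $r=n-s-t\geq0$,
\begin{equation}\label{eq:C}
C_{s,t}(n)=\frac{(2n)!}{(r+\bar s)!\,(r+\bar t\,)!}\,[X]_s[Y]_t\,T(\bar s,\bar t,r).
\end{equation}
Moreover, Equations \eqref{eq:balanced} and \eqref{eq:onesided} hold.
\end{thm}

\begin{proof}
Substitute \eqref{eq:A} in \eqref{eq:shuffle}. For fixed $i,j$, the binomial theorem gives
$$\sum_k\frac{1}{2^{r-i-j}\,(k-s-i)!\,(n-k-t-j)!}=\frac1{(r-i-j)!}.$$
This proves \eqref{eq:C}. Taking $s=t\geq1$ and comparing with \eqref{eq:B} gives \eqref{eq:balanced}.

For \eqref{eq:onesided} we use two recurrences, valid for $a,b\geq1$:
\begin{align*}
T(a,b,r)-T(a,b-1,r)&=(X+a)\,T(a+1,b,r-1),\\
T(a,b,r)-T(a-1,b,r)&=(Y+b)\,T(a,b+1,r-1).
\end{align*}
In the first difference, the term $(i,j)$ carries the factor $(r+b)-(b+j)=i+(r-i-j)$. In the part with the factor $i$, use $i\binom{X-1}{i}=(X-i)\binom{X-1}{i-1}$ and shift $i$ by one. The two parts then combine into the factor $(X-1-i)+(a+i+1)=X+a$. The second recurrence is symmetric.

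For $s,t\geq1$ set
\begin{align*}
U(s,t)&=[X]_s[Y]_t\,T(2s,2t,n+1-s-t),\\
R(s,t)&=[X]_s[Y]_t\,T(2s,2t-1,n+1-s-t).
\end{align*}
By the recurrences, $U(s,t)-R(s,t)$ and $U(s+1,t)-R(s+1,t+1)$ are both equal to $[X]_{s+1}[Y]_t\,T(2s+1,2t,n-s-t)$. Hence
$$U(s,t)-U(s+1,t)=R(s,t)-R(s+1,t+1).$$
Summing over $s\geq t\geq1$ gives $\sum_{t\geq1}U(t,t)=\sum_{s\geq1}R(s,1)$. Now $U(t,t)=B_t(n+1)$, and by \eqref{eq:C}, $R(s,1)$ is the term of index $s$ on the right of \eqref{eq:onesided}. The terms of index $0$ on the two sides of \eqref{eq:onesided} agree by \eqref{eq:BC}.
\end{proof}

Equations \eqref{eq:balanced} and \eqref{eq:shuffle} give the non-orientable counterpart of the relation found in~\cite{BC} between the formulas of Harer--Zagier and Jackson:
$$B_s(n)=\sum_{k=0}^n\frac{n!^2}{(2k)!\,(2n-2k)!}\,A_s(k;X)\,A_s(n-k;Y)\qquad(s\geq1).$$

Finally, we show that Theorem~\ref{thm:main}(a) cannot be replaced by a statement of the same form about all covered maps.

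\begin{thm}\label{thm:nogo}
Let $\Sigma$ be non-orientable, and let $C_\Sigma(n)$ be the number of covered maps on $\Sigma$ with $n$ edges. For every large enough prime $p=2n-1$, the prime $p$ divides $\Cat(n)$ and does not divide $C_\Sigma(n)$.
\end{thm}

\begin{proof}
Assume $n\geq3$. Then $n+1<p\leq2n$, so $p$ divides $\Cat(n)$. It also divides $\binom{2n}{2j}$ for $0<j<n$. By Proposition~\ref{prop:shuffle}, $C_\Sigma(n)$ is therefore congruent modulo $p$ to twice the number of unicellular maps on $\Sigma$ with $n$ edges. If $\Sigma$ has Euler characteristic $1-k$, that number is the coefficient of $X^{n-k}$ in $\sum_{s\geq1}A_s(n;X)$.

In \eqref{eq:A}, a term vanishes modulo $p$ unless $2s+i\geq p$. This leaves only $(s,i)=(n,0)$ and $(n-1,1)$. Since $2n\equiv1$, we get
$$\sum_{s\geq1}A_s(n;X)\equiv[X]_n+2n(X-1)[X]_{n-1}\equiv2X(X-1)\prod_{j=1}^{n-2}(X+2j).$$
Let $e_k(m)$ be the $k$th elementary symmetric function of $1,\dots,m$, with $e_{-1}=0$. The coefficient we want is congruent to $2^kq(n-2)$, where $q=2e_k-e_{k-1}$. As $q$ is a fixed rational polynomial and $n-2\equiv-3/2$, it suffices to show that $q(-3/2)\neq0$.

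The relation $e_k(m)-e_k(m-1)=m\,e_{k-1}(m-1)$ shows that $e_k$ is an integer-valued polynomial of degree $2k$, with leading coefficient $1/(2^kk!)$. Thus $q(m)=\sum_{j\leq2k}a_j\binom mj$, where the $a_j$ are integers and $a_{2k}$ is twice an odd number. The $2$-adic valuation of $\binom{-3/2}{j}$ is $-j-v_2(j!)$. For $j<2k$ this exceeds its value at $j=2k$ by at least $2$. So the term $j=2k$ has strictly the smallest valuation, and $q(-3/2)\neq0$.
\end{proof}

\section{Proofs and inverse bijection.}\label{sec:proofs}

\subsection{The folding procedure.}
Let $B$ be a mobile with $n+1$ edges, and let $u$ be a binary word of length $2n+1$. Write a row of \emph{tokens} $1,\dots,2n+1$, where token $k$ carries the \emph{bit} $u_k$. The row has $2n+2$ \emph{gaps}. The gap before token $1$ has colour $0$, and the gap after token $k$ has colour $k\bmod2$. The two \emph{outer} gaps thus have colour $0$ on the left and $1$ on the right; the other gaps are \emph{inner}. Initially, the partner of side $0$ is \emph{active} and all other tokens are \emph{fresh}.

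A \emph{step} consists of the following operations.
\begin{enumerate}
\item Among the two gaps next to the active token, select the one whose colour equals the bit of that token. If this gap is outer, the procedure \emph{fails}. Otherwise, let $z$ be the token on its other side.
\item Erase the active token and the selected gap.
\item If $z$ is fresh, then $z$ becomes \emph{waiting} and its partner becomes active. If $z$ is waiting, it becomes active.
\end{enumerate}
A step changes the colour of one gap next to $z$, and changes nothing next to the other remaining tokens. By induction, the two gaps next to a token have equal colours if it is waiting and different colours otherwise, and fresh tokens come in pairs of partners. So the steps are well defined.

We call $(B,u)$ \emph{admissible} if $2n$ steps are completed without failure and the remaining token has bit $0$. In that case exactly $n$ steps meet a fresh token and $n$ steps meet a waiting one, since neither can happen more than $n$ times. The \emph{sign} of a fresh or active token is $+1$ if its left gap has colour $0$, and $-1$ otherwise.

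\begin{prop}\label{prop:inverse}
The mapping $\Psi$ is a bijection between covered maps and admissible pairs. If $(B,u)=\Psi(M,S)$, then at step $i$ the active token $k$ satisfies $\tau(k)=i$ and has sign $\eps(i)$, and the token $z$ which it meets satisfies $\tau(z)=\beta(i)$.
\end{prop}

\begin{proof}
Let $(B,u)=\Psi(M,S)$. Let $\Pi_i$ be $\Pi$ without the quadrangles whose second visit occurs before time $i$. We claim that $\Pi_i$ is a polygon, and that the row before step $i$ lists its sides other than side $0$, in order, as follows:
\begin{itemize}
\item the active token is the entry side of visit $i$;
\item for each quadrangle visited exactly once so far, the entry and exit sides of that visit are consecutive, and are represented by one waiting token, which has the number of the exit side;
\item the other sides have not been crossed, and are the fresh tokens.
\end{itemize}
The gaps are the corners between these items, with their colours. We claim also that the active token $k$ satisfies $\tau(k)=i$, so that its bit is $c(i)$. All this is clear for $i=1$.

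Suppose that $i$ is a first visit. Its exit side lies on a cut edge not yet crossed, so it is a fresh token $z$, and $\tau(z)=\beta(i)$. This side meets the entry side at a corner of colour $c(i)$. Step $i$ therefore replaces the two sides by the waiting token $z$. It activates the partner of $z$, which is the entry side of visit $i+1$. The claim is preserved.

Suppose that $i$ is a second visit. Three sides of its quadrangle are on the boundary of $\Pi_i$: the active side, and the two sides represented by a waiting token $z$. The active side meets this pair at a corner which the tour does not cut off, hence at a corner of colour $c(i)$. Step $i$ therefore meets $z$ and activates it, and $\tau(z)=\beta(i)=i+1$. Removing the quadrangle replaces the three sides by the entry side of visit $i+1$, so the claim is preserved. When $i=2n$, the remaining token has bit $c(2n+1)=0$. Hence $(B,u)$ is admissible.

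We next check the signs. Give a side of $\Pi_i$ the sign $+1$ if its white end comes first, and $-1$ otherwise. Consecutive sides have opposite signs. When three sides are replaced by one, the new side has the sign of the two extreme ones. The entry side of the second visit is extreme. The entry side of the first visit is the other extreme side if the edge is untwisted, and the middle side if it is twisted. The signs of the active tokens thus satisfy \eqref{eq:sign}. The last token lies between the outer gaps and has sign $+1$, so these signs are the $\eps(i)$.

Conversely, let $(B,u)$ be admissible, and run the procedure on the polygon of $B$, interpreting the tokens as above. When the active side meets a fresh side, draw an arc from the former to the latter around their common corner. When it meets a waiting pair, cut off the quadrangle which has these three sides, and draw an arc from the active side to the fourth side. At step $2n$ the fourth side is side $0$.

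This dissects the polygon into $n$ quadrangles, each with two arcs cutting off opposite corners. Gluing the sides according to $B$ gives a bicoloured quadrangulation in which the arcs form one closed curve. With the partner of side $0$ as root, this is a covered map. The diagonals of the dissection are the exits of its second visits $j<2n$, so its mobile is $B$. By construction, the bit read at step $i$ is the colour of visit $i$, and the last bit is $0$, so its word is $u$. Finally, if $(B,u)=\Psi(M,S)$, the first part of the proof shows that this construction returns $(M,S)$.
\end{proof}

\subsection{Heights and positivity.}
The \emph{height} $H(k)$ of a token is the sum of the bits to its left minus the sum of the colours of the gaps to its left. The \emph{excess} of a row is the sum of all its bits minus the sum of the colours of its inner gaps. A step erases a token and an adjacent gap of the same value. It therefore changes neither the excess nor the heights of the remaining tokens.

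In the initial row $H(k)=u_1+\dots+u_{k-1}-\lfloor k/2\rfloor$. Thus
\begin{equation}\label{eq:dyck}
u=D0\text{ with $D$ a Dyck word}\iff\text{the excess is $0$ and all heights are $\geq0$.}
\end{equation}

\begin{lemma}\label{lem:nofail}
From any stage at which the excess is $0$ and all heights are non-negative, the procedure runs to the end without failure, and the remaining bit is $0$.
\end{lemma}

\begin{proof}
The hypothesis is preserved by each step. The height and the bit of the rightmost token add up to the excess, so this bit is $0$. Hence the right outer gap is never selected, and the final bit is $0$. Suppose that the left outer gap is selected while at least two tokens remain. Then the first token is active with bit $0$, and its right gap has colour $1$. The second token has height $-1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:labels}
If $(B,u)=\Psi(M,S)$, then $\ell(\tau(k))=2H(k)+u_k$ for every token $k$.
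\end{lemma}

\begin{proof}
Put $K(k)=2H(k)+u_k$. For the last remaining token, $K=0=\ell(2n+1)$. Suppose that at step $i$ the active token $k$ meets $z$.

If $z$ is on the right, then $H(z)=H(k)$, so $K(k)-K(z)=u_k-u_z$. The right gap of $k$ has colour $u_k$, so $\eps(i)=2u_k-1$.

If $z$ is on the left, then $H(k)=H(z)+u_z-u_k$, so $K(k)-K(z)=u_z-u_k$. The left gap of $k$ has colour $u_k$, so $\eps(i)=1-2u_k$.

In both cases $K(k)-K(z)$ equals $\eps(i)$ if $u_k\neq u_z$, and $0$ otherwise. By Proposition~\ref{prop:inverse}, this is the recursion \eqref{eq:label}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Injectivity follows from Proposition~\ref{prop:inverse}. The surface and the vertices of $B$ were identified in Step~2.

(a) An admissible pair has excess $0$, as its final row shows. Each visit is active at some step, so $\tau$ is onto $\{1,\dots,2n+1\}$. By Lemma~\ref{lem:labels}, a covered map is then positive exactly when all heights are non-negative. By \eqref{eq:dyck}, this means that $u=D0$ with $D$ a Dyck word. By Lemma~\ref{lem:nofail}, every pair $(B,D0)$ is admissible, and so has a preimage.

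(b) On an orientable surface no edge is twisted. All signs are then $+1$, and all labels are non-negative.

(c) Run the procedure on $(B,D0)$, for any Dyck word $D$. A fresh token has sign $+1$ exactly when its number is odd, and a fresh token next to an active token has the opposite sign. If all active tokens had sign $+1$, the partner of side $0$ would be odd, and each fresh token met would be even with an odd partner. Then $B$ would be orientable. So at some step $i$ the active token has sign $-1$. Its left gap has colour $1$ and its right gap has colour $0$, so both are inner.

We now change the word. Keep the bits of the tokens erased before step $i$; the first $i-1$ steps depend only on these. Give the active token the bit $1$, so that it meets its left neighbour $z$. In the row obtained after this step, give the rightmost token the bit $0$, and give every other token the colour of its right gap. The excess and all the heights in this row are $0$. By Lemma~\ref{lem:nofail}, the new word is admissible.

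The token $z$ is not rightmost and its right gap now has colour $0$, so its bit and height are $0$. The corresponding covered map thus has $\ell(\beta(i))=0$, $c(\beta(i))=0$, $c(i)=1$ and $\eps(i)=-1$. Hence $\ell(i)=-1$.
\end{proof}

\section{Unicellular maps counted by twisted edges.}\label{sec:twisted}

It remains to prove Theorem~\ref{thm:twisted}. Let $\Omega=\Lambda\sqcup E$ be a set with $|\Lambda|=a=2s\geq2$, $|E|=m$ and $k=a+m$. For $g\in\Sym_\Omega$, let $g_\Lambda$ be the permutation of $\Lambda$ obtained by erasing the other elements from the cycles of $g$. Let $c^\circ(g)$ be the number of cycles of $g$ avoiding $\Lambda$. For $h\in\Sym_\Lambda$ we have $(hg)_\Lambda=hg_\Lambda$ and $c^\circ(hg)=c^\circ(g)$. A permutation is \emph{cyclic} if it has only one cycle.

We use three classical facts.
\begin{itemize}
\item Let $V$ be the standard $(k-1)$-dimensional representation of $\Sym_k$. Then $\ext^bV$ is irreducible, with shape the hook $(k-b,1^b)$. Moreover
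\begin{equation}\label{eq:hook}
\sum_b(-1)^b\tr\big(g\mid\ext^bV\big)=\det(1-g\mid V)=\begin{cases}k&\text{if $g$ is cyclic,}\\0&\text{otherwise.}\end{cases}
\end{equation}
\item The Jucys--Murphy element $J_i=\sum_{j<i}(j\,i)$ acts on the Young basis vector of a standard tableau as multiplication by the content of the box containing $i$; see~\cite{OV}.
\item For perfect matchings $\mu,\mu'$ of $\Lambda$, let $\langle\mu,\mu'\rangle$ be the number of cycles in their union. Then $\sum_{\mu'}X^{\langle\mu,\mu'\rangle}=[X]_s$. Indeed, among the $2s-1$ possible partners of a given point, exactly one closes a cycle.
\end{itemize}

\begin{lemma}\label{lem:uniform}
Fix $g\in\Sym_\Omega$ and a perfect matching $\mu$ of $\Lambda$. Suppose that the set of $h\in\Sym_\Lambda$ with $hg$ cyclic is non-empty, and choose $h$ uniformly in it. Then $h(\mu)$ is a uniformly random perfect matching.
\end{lemma}

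\begin{proof}
The permutation $hg$ is cyclic if and only if every cycle of $g$ meets $\Lambda$ and $hg_\Lambda$ is cyclic. Let $G$ be the stabilizer of $\mu$. The $h$ with a given value of $h(\mu)$ form a coset $h_0G$, and $h_0Gg_\Lambda$ is conjugate to $Gg_\Lambda h_0$. So it suffices to show that all cosets $Gg'$ in $\Sym_\Lambda$ contain the same number of cyclic permutations.

Let $W$ be the standard representation of $\Sym_\Lambda$. Write $W=W_+\oplus W_-$, where $W_-$ is spanned by the differences of matched basis vectors, and $W_+$ consists of the vectors constant on the pairs of $\mu$. The $s$ transpositions of $\mu$ fix $W_+$ and act on $W_-$ by independent changes of sign. Hence the $G$-invariants of $\ext^bW$ lie in $\ext^bW_+$. But $G$ acts on $W_+$ through the standard representation of $\Sym_s$, so there is no non-zero invariant when $b\geq1$. By \eqref{eq:hook}, the average of $\det(1-hg'\mid W)$ over $h\in G$ is therefore $1$. So the proportion of cyclic permutations in $Gg'$ is $1/a$, whatever $g'$ is.
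\end{proof}

\begin{lemma}\label{lem:JM}
The element $F_X=\sum_{\sigma\in\Sym_\Omega}X^{c^\circ(\sigma)}\sigma$ acts on $\ext^bV$ as $a!\,P_b(X)$ times the projection onto the $\Sym_\Lambda$-invariants. These invariants form an $\Sym_E$-module isomorphic to $\ext^b\mathbb C^E$, and for $b\leq m$,
\begin{equation}\label{eq:P}
P_b(X)=k!\sum_{i=0}^m\binom{X-1}{i}\frac{i!}{(a+i)!}\binom{m-b}{m-i}.
\end{equation}
\end{lemma}

\begin{proof}
Number $\Omega$ so that $\Lambda=\{1,\dots,a\}$. Inserting the elements $a+1,\dots,k$ one at a time into a permutation of $\Lambda$ gives
$$F_X=\Big(\sum_{h\in\Sym_\Lambda}h\Big)\prod_{i>a}(X+J_i).$$
The $\Sym_\Lambda$-invariants are spanned by the tableaux with $1,\dots,a$ in the first row. In each of them, the other entries have contents $-1,\dots,-b$ and $a,\dots,k-b-1$. So the first assertion holds with
$$P_b(X)=b!\binom{X-1}{b}\cdot(m-b)!\binom{X+k-b-1}{m-b}.$$
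Vandermonde's identity
$$\binom{X+k-b-1}{m-b}=\sum_i\binom{X-1-b}{i-b}\binom{k}{m-i}$$
turns this into \eqref{eq:P}. Finally, as an $\Sym_\Lambda\times\Sym_E$-module, $V\cong W\oplus\mathbb C^E$, where $W$ is the standard representation of $\Sym_\Lambda$. Since $\ext^jW$ has no non-zero invariant for $j\geq1$, the invariants of $\ext^bV$ form $\ext^b\mathbb C^E$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:A}]
Take $r=n-s$ and $m=2r$, so that $k=2n$. Fix an involution $\alpha$ of $\Omega$ whose set of fixed points is $\Lambda$. Choose uniformly one of the $\binom ns(2n-1)!!$ maps counted by $A_s(n;X)$. Name its sides at random by the elements of $\Omega$, so that the untwisted edges are the pairs of $\alpha$. The order of the sides is then a uniform cyclic permutation $\theta$, and the twisted edges form an independent uniform matching $\mu$ of $\Lambda$.

Let $\sigma=\theta\alpha$. The untwisted gluings identify the start of each side $\omega\in E$ with the start of $\sigma(\omega)$, and the end of each side $\lambda\in\Lambda$ is the start of $\sigma(\lambda)$. So each cycle of $\sigma$ avoiding $\Lambda$ is a vertex, and the other corners form chains from the end of $\lambda$ to the start of $\sigma_\Lambda(\lambda)$. The twisted gluings join starts to starts and ends to ends, according to $\mu$. The number of vertices is therefore
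$$c^\circ(\sigma)+\langle\mu,\sigma_\Lambda(\mu)\rangle.$$
Condition on $\mu$ and on the coset $\Sym_\Lambda\theta$. Then $c^\circ(\sigma)$ is fixed, and $\sigma_\Lambda(\mu)$ is uniform by Lemma~\ref{lem:uniform}. Hence
$$A_s(n;X)=\binom ns(2n-1)!!\,\frac{[X]_s}{(2s-1)!!}\;\EE\,X^{c^\circ(\sigma)}.$$
The trace of $\alpha$ on $\ext^b\mathbb C^E$ is the coefficient of $x^b$ in $(1-x^2)^r$. By \eqref{eq:hook} and Lemma~\ref{lem:JM},
\begin{align*}
\EE\,X^{c^\circ(\sigma)}&=\frac1{k!}\sum_b(-1)^b\tr\big(F_X\alpha\mid\ext^bV\big)=\frac{a!}{k!}\sum_l(-1)^l\binom rlP_{2l}(X)\\
&=a!\sum_i\binom{X-1}{i}\frac{2^i\,r!}{(a+i)!\,(r-i)!}.
\end{align*}
In the last equality we used
$$\sum_l(-1)^l\binom rl\binom{2r-2l}{2r-i}=[x^{2r-i}]\big((1+x)^2-1\big)^r=2^i\binom ri.$$
Since $\binom ns(2n-1)!!\,a!\,r!/(2s-1)!!=(2n)!/2^r$, this proves \eqref{eq:A}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:B}]
Take $m=r=n-a$, so that $k=n$. Choose uniformly one of the $\binom na^2(a-1)!!^2\,r!$ mobiles counted by $B_s(n)$. At random, name the even sides by $\Omega$ and the odd sides by $\Omega$, so that the two sides of each untwisted edge get the same name in $E$. The twisted edges give a matching $\mu$ of the even sides named in $\Lambda$, and a matching $\mu'$ of the odd ones.

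Let $\sigma(\omega)$ be the name of the side following the even side $\omega$, and $\phi(\omega)$ that of the side following the odd side $\omega$. The quadruple $(\sigma,\phi,\mu,\mu')$ is uniform subject to $\sigma\phi$ (equivalently, $\phi\sigma$) being cyclic. As in the previous proof, the numbers of white and black vertices are
$$c^\circ(\sigma)+\langle\mu',\sigma_\Lambda(\mu)\rangle\qquad\text{and}\qquad c^\circ(\phi)+\langle\mu,\phi_\Lambda(\mu')\rangle.$$
Condition on $\phi,\mu,\mu'$ and the coset $\Sym_\Lambda\sigma$. By Lemma~\ref{lem:uniform}, the weight $X^{\langle\mu',\sigma_\Lambda(\mu)\rangle}$ can be replaced by its average $[X]_s/(a-1)!!$. Then exchange the roles of $\sigma$ and $\phi$. This gives
$$B_s(n)=\binom na^2r!\,[X]_s[Y]_s\;\EE\big(X^{c^\circ(\sigma)}Y^{c^\circ(\phi)}\big).$$
There are $n!\,(n-1)!$ pairs $(\sigma,\phi)$. By \eqref{eq:hook} and Lemma~\ref{lem:JM}, the expectation equals
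$$\frac{a!^2}{n!^2}\sum_b(-1)^b\binom rbP_b(X)P_b(Y)=a!^2\sum_{i,j}\frac{\binom{X-1}{i}\binom{Y-1}{j}\,r!}{(a+i)!\,(a+j)!\,(r-i-j)!},$$
where we used
$$\sum_b(-1)^b\binom rb\binom{r-b}{r-i}\binom{r-b}{r-j}=[x^{r-i}y^{r-j}](x+y+xy)^r=\frac{r!}{i!\,j!\,(r-i-j)!}.$$
Multiplying by $\binom na^2r!$ gives $T(a,a,r)$, which proves \eqref{eq:B}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} T. van Aardenne-Ehrenfest and N. G. de Bruijn. Circuits and trees in oriented linear graphs. \emph{Simon Stevin} 28, 1951.
\bibitem{Be07} O. Bernardi. Bijective counting of tree-rooted maps and shuffles of parenthesis systems. \emph{Electron. J. Combin.} 14, 2007.
\bibitem{Be12} O. Bernardi. An analogue of the Harer--Zagier formula for unicellular maps on general surfaces. arXiv:1011.2311.
\bibitem{BC} O. Bernardi and G. Chapuy. A bijection for covered maps, or a shortcut between Harer--Zagier's and Jackson's formulas. arXiv:1001.1592.
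\bibitem{BF} O. Bernardi and \'E. Fusy. Unified bijections for planar hypermaps with general cycle-length constraints. arXiv:1403.5371.
\bibitem{Bet} J. Bettinelli. A bijection for nonorientable general maps. arXiv:1512.02208.
\bibitem{CD} G. Chapuy and M. Do{\l}\k{e}ga. A bijection for rooted maps on general surfaces. arXiv:1501.06942.
\bibitem{DS} E. Duchi and G. Schaeffer. A combinatorial approach to jumping particles. \emph{J. Combin. Theory Ser. A} 110, 2005.
\bibitem{FNH} P. J. Forrester, T. Nagao and G. Honner. Correlations for the orthogonal-unitary and symplectic-unitary transitions at the hard and soft edges. \emph{Nuclear Phys. B} 553, 1999.
\bibitem{FL} \'E. Fusy and B. L\'ev\^eque. Orientations and bijections for toroidal maps with prescribed face-degrees and essential girth. arXiv:1807.00522.
\bibitem{GJ} I. P. Goulden and D. M. Jackson. Maps in locally orientable surfaces and integrals over real symmetric surfaces. \emph{Canad. J. Math.} 49, 1997.
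\bibitem{HZ} J. Harer and D. Zagier. The Euler characteristic of the moduli space of curves. \emph{Invent. Math.} 85, 1986.
\bibitem{Ja} D. M. Jackson. Some combinatorial problems associated with products of conjugacy classes of the symmetric group. \emph{J. Combin. Theory Ser. A} 49, 1988.
\bibitem{Mu} R. C. Mullin. On the enumeration of tree-rooted maps. \emph{Canad. J. Math.} 19, 1967.
\bibitem{OV} A. Okounkov and A. Vershik. A new approach to representation theory of symmetric groups. \emph{Selecta Math.} 2, 1996.
\bibitem{PM} A. Pandey and M. L. Mehta. Gaussian ensembles of random Hermitian matrices intermediate between orthogonal and unitary ones. \emph{Comm. Math. Phys.} 87, 1983.
\bibitem{SZ} L. W. Shapiro and D. Zeilberger. A Markov chain occurring in enzyme kinetics. \emph{J. Math. Biol.} 15, 1982.
\bibitem{To} L. T\'othm\'er\'esz. On canonical sandpile actions of embedded graphs. arXiv:2504.05275.
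\bibitem{Za} D. Zagier. On the distribution of the number of cycles of elements in symmetric groups. \emph{Nieuw Arch. Wisk.} 13, 1995.
\end{thebibliography}

\end{document}
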